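\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\d}{\, \mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Stopping at a given distance from the ultimate supremum of a spectrally negative L\'evy process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Carvajal Pinto and van Schaik determined when to stop a spectrally negative L\'evy process so that its distance to its ultimate supremum is closest in mean square to a given number $b$. We give a short proof of their theorem. The excess cost of an arbitrary stopping time is written as a sum of two non-negative terms, and both vanish at a first passage time of the reflected process. The argument needs no general theory of optimal stopping, no exit identities and no smoothness of the scale function, and it is the same for bounded and unbounded variation. It uses only a finite variance in place of the two technical assumptions of the original theorem. If the variance is infinite we show that one must stop at once. Three examples are included.
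\end{abstract}

\section{Introduction}\label{sec_intro}

Consider a spectrally negative L\'evy process $X=(X_t)_{t \geq 0}$ with $X_0=0$ which drifts to $-\infty$. Write $\mathbf{F}=(\mathcal{F}_t)_{t \geq 0}$ for its naturally enlarged filtration and $\overline{X}_t=\sup_{s \leq t} X_s$ for $t \in [0,\infty]$. Given $b>0$, our subject is the optimal prediction problem
\begin{equation}\label{eq_main}
\inf_\tau \E \left[ \left( \overline{X}_\infty-X_\tau-b \right)^2 \right],
\end{equation}
in which $\tau$ ranges over the $\mathbf{F}$-stopping times.

This problem was solved by Carvajal Pinto and van Schaik \cite{CPvS}. For $b$ up to an explicit constant one should stop at once, and for larger $b$ one should wait until $\overline{X}-X$ reaches a level $a^* \in (0,b]$. Their proof consists of ten lemmas. It computes the cost of every first passage rule from the Laplace transform of the overshoot, proves that the value function is continuous, and obtains an optimal stopping time from the general theory. It then identifies the stopping region piece by piece, with separate arguments for bounded and unbounded variation. We know of no other proof.

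The proof below has none of these steps. It\^o's formula replaces the penalty by a running cost $h$, an increasing function of $\overline{X}-X$. We choose $a^*$ so that the integral of $h$ over $[0,a^*)$ against the scale function is zero. With this choice the expected total cost collected in $[0,a^*)$ is zero when the starting point is at least $a^*$, and non-positive otherwise. Optimality and the formula for the value function can then be read off from one identity, equation \eqref{eq_regret}.

Several ingredients come from earlier work. The reduction in Lemma \ref{lem_rewr} and the functions $h$ and $g$ are from \cite{CPvS}, where $h$ appears as the drift of the payoff process up to the first reflection and where $g'=hW'$ is noted. Baurdoux and van Schaik \cite{BvS} solved a problem with an increasing running cost for the same reflected process, by means of the general theory. Mijatovi\'c, Pistorius and Mata \cite{MPM} treat a related problem with an exponential horizon, in which the optimal level is also the root of an integral against a scale function. Our verification is a version of the Green kernel method of Mordecki and Salminen \cite{MS}. It is closest to Crocce and Mordecki \cite{CM}, who likewise choose the level so that the potential of the truncated generator vanishes above it. Their theorem is for discounted rewards which coincide with a potential on the stopping region, and it takes the inequality between the candidate value and the reward as a hypothesis. Here the payoff tends to infinity along almost every path, and that inequality has to be proved. We prove it by an elementary maximum principle; see \cite{EK} for a systematic use of such principles in optimal stopping.

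We need only a few standard facts about $X$, for which we refer to \cite{Kyp}. As usual, processes with monotone paths are excluded. Let $\sigma$ be the Gaussian coefficient, $\Pi$ the L\'evy measure, which lives on $(-\infty,0)$, and $\psi(\theta)=\log \E[e^{\theta X_1}]$ for $\theta \geq 0$. The function $\psi$ is strictly convex, and our standing assumption that $X_t \to -\infty$ means that it has a root $\Phi>0$. Thus $\psi'(0)<0<\psi'(\Phi)$, derivatives at $0$ being taken from the right. Moreover $\overline{X}_\infty \sim \text{Exp}(\Phi)$. By the strong Markov property, for any stopping time $\rho$,
\begin{equation}\label{eq_xi}
\xi_\rho := \sup_{t \geq \rho} (X_t-X_\rho) \sim \text{Exp}(\Phi) \quad \text{given $\mathcal{F}_\rho$, on $\{\rho<\infty\}$.}
\end{equation}
We have $\E[X_1^2]<\infty$ if and only if $\int x^2 \, \Pi(\mathrm{d}x)<\infty$, and then
\begin{equation}\label{eq_psi}
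\begin{split}
\psi(\theta) &= \psi'(0)\theta+\frac{\sigma^2}{2}\theta^2+\int \left( e^{\theta x}-1-\theta x \right) \Pi(\mathrm{d}x), \\
\psi''(0) &= \sigma^2+\int x^2 \, \Pi(\mathrm{d}x).
\end{split}
\end{equation}

The reflected process started from $y \geq 0$ is
\[ Y^y_t=(y \vee \overline{X}_t)-X_t=y-X_t+L^y_t, \quad \text{where } L^y_t=(\overline{X}_t-y)^+. \]
It is strong Markov with respect to $\mathbf{F}$ and tends to $Y^y_\infty:=\infty$ a.s. The process $L^y$ is continuous and non-decreasing, and $\mathrm{d}L^y$ is carried by the set of times at which $Y^y=0$. Since $L^y$ is non-decreasing,
\begin{equation}\label{eq_back}
Y^y_\rho \leq Y^y_\tau+\xi_\rho \quad \text{whenever $\rho \leq \tau<\infty$.}
\end{equation}

Section \ref{sec_main} recalls how \eqref{eq_main} becomes an optimal stopping problem for $Y^y$ and states the solution. The proofs are in Section \ref{sec_proofs}, and Section \ref{sec_exam} works out the optimal level in three cases.

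\section{Main results and discussion}\label{sec_main}

Stopping times may take the value $\infty$, at which the penalty is infinite. We start with the reduction used in \cite{CPvS}.

\begin{lemma}\label{lem_rewr} Put $H(\infty)=\infty$ and
\begin{equation}\label{def_H}
H(y)=(y-b)^2+\frac{2}{\Phi}e^{-\Phi y}\left( y-b+\frac{1}{\Phi} \right) \quad \text{for $y \geq 0$.}
\end{equation}
Then $H \geq 0$, and $\E[(\overline{X}_\infty-X_\tau-b)^2]=\E[H(Y^0_\tau)]$ for every stopping time $\tau$.
\end{lemma}

\begin{proof} Integration gives $H(y)=\E[((y \vee \xi)-b)^2]$ for $\xi \sim \text{Exp}(\Phi)$. On $\{\tau<\infty\}$ we have $\overline{X}_\infty-X_\tau=Y^0_\tau \vee \xi_\tau$. Now condition on $\mathcal{F}_\tau$ and use \eqref{eq_xi}.
\end{proof}

So \eqref{eq_main} is the case $y=0$ of
\begin{equation}\label{def_V}
V(y)=\inf_\tau \E[H(Y^y_\tau)], \quad y \geq 0.
\end{equation}
We will use that $H(y)-(y-b)^2$ and $H''(y)$ are bounded on $[0,\infty)$, and that
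\begin{equation}\label{eq_Hprime}
H'(y)=2(y-b)\left( 1-e^{-\Phi y} \right).
\end{equation}

The solution involves the scale function $W$ (see Chapter 8 in \cite{Kyp}). This is the function which is zero on $(-\infty,0)$, is non-negative, continuous and strictly increasing on $[0,\infty)$, and satisfies
\begin{equation}\label{def_W}
\int_0^\infty e^{-\theta x}W(x) \d x=\frac{1}{\psi(\theta)} \quad \text{for $\theta>\Phi$.}
\end{equation}
Its Stieltjes measure $W(\mathrm{d}x)$ has mass $W(0)$ at $0$ and no atoms elsewhere. Following \cite{CPvS} we write $\tau^y_a=\inf\{t \geq 0 \, | \, Y^y_t \geq a\}$ and
\[ I_1(a)=\int_0^a W(x) \d x, \quad I_2(a)=\int_0^a xW(x) \d x, \quad I_3(a)=\int_0^a e^{-\Phi x}W(x) \d x. \]
Finally, let
\begin{align}
b_0 &= \frac{\psi'(\Phi)/\Phi-\psi''(0)/2}{\psi'(0)}, \notag \\
h(y) &= \psi''(0)+2\psi'(0)(b-y)-\frac{2\psi'(\Phi)}{\Phi}e^{-\Phi y}, \label{def_h} \\
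g(a) &= h(a)W(a)+2\psi'(0)I_1(a)-2\psi'(\Phi)I_3(a). \label{def_g}
\end{align}

\begin{theorem}\label{thm_main} Suppose that $X$ drifts to $-\infty$ and that $\E[X_1^2]<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $b \leq b_0$, then $\tau=0$ attains the infimum in \eqref{def_V} for every $y \geq 0$, so $V=H$.
\item If $b>b_0$, then $g$ has exactly one root $a^*$ in $(0,\infty)$, and $a^* \leq b$. For every $y \geq 0$ the infimum in \eqref{def_V} is attained by $\tau^y_{a^*}$. The function $V$ is continuous, it equals $H$ on $[a^*,\infty)$, and for $y \in [0,a^*)$
\begin{multline}\label{eq_V}
V(y)=H(y)-\big( 2\psi'(0)(b-y)+\psi''(0) \big) I_1(a^*-y) \\
+2\psi'(0)I_2(a^*-y)+\frac{2\psi'(\Phi)}{\Phi}e^{-\Phi y}I_3(a^*-y).
\end{multline}
\end{enumerate}
\end{theorem}

This contains the main result of \cite{CPvS} (Theorem 2.5 in the arXiv version), with the same function $g$. That result assumes that $\E[e^{z_0X_1}]<\infty$ for some $z_0<0$, which implies $\E[X_1^2]<\infty$, and that $\Pi$ is atomless if $X$ has bounded variation. It also restricts \eqref{def_V} to stopping times of the naturally enlarged filtration of $Y^y$. These are $\mathbf{F}$-stopping times and they include $0$ and $\tau^y_{a^*}$, so the restriction changes nothing.

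The authors of \cite{CPvS} expected that a finite variance would suffice for their theorem, and that only case (i) would remain when the mean is finite and the variance is not. Theorem \ref{thm_main} confirms the first expectation. The second holds too, whether or not the mean is finite.

\begin{proposition}\label{prop_inf} Suppose that $X$ drifts to $-\infty$ and that $\E[X_1^2]=\infty$. Then for every $y \geq 0$ we have $\E[H(Y^y_\tau)]=\infty$ unless $\tau=0$ a.s. In particular $V=H$.
\end{proposition}

\section{Remaining proofs}\label{sec_proofs}

Except in the proof of Proposition \ref{prop_inf} we assume that $\E[X_1^2]<\infty$. We drop the superscript from $Y^y$ and $L^y$ when $y$ is fixed.

Let $f \in C^2[0,\infty)$ have a bounded second derivative. For $z \geq 0$ and $x \leq 0$ put $D_f(z,x)=f(z-x)-f(z)+xf'(z)$, so that $|D_f(z,x)| \leq \|f''\|_\infty x^2/2$, and
\[ \A f(z)=-\psi'(0)f'(z)+\frac{\sigma^2}{2}f''(z)+\int D_f(z,x) \, \Pi(\mathrm{d}x). \]
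It\^o's formula reads
\[ f(Y_t)=f(y)+\int_0^t f'(Y_{s-}) \, (\mathrm{d}L_s-\mathrm{d}X_s)+\frac{\sigma^2}{2}\int_0^t f''(Y_s) \d s+\sum_{s \leq t} D_f(Y_{s-},\Delta X_s). \]
Here $X_t-\psi'(0)t$ is a martingale. By the compensation formula, so is the last sum minus $\int_0^t \int D_f(Y_s,x) \, \Pi(\mathrm{d}x) \d s$. As $L$ is continuous and grows only when $Y=0$, we obtain
\begin{equation}\label{eq_ito}
f(Y_t)=f(y)+\int_0^t \A f(Y_s) \d s+f'(0)L_t+M_t,
\end{equation}
where $M$ is a local martingale with $M_0=0$. For the function $f$ at hand, $T_n \uparrow \infty$ will denote bounded stopping times that localise $M$.

From \eqref{eq_psi} we read off, for $\theta>0$,
\begin{align*}
\A f(z) &= \psi''(0)+2\psi'(0)(b-z) && \text{if $f(z)=(z-b)^2$,} \\
\A f(z) &= \psi(\theta)e^{-\theta z} && \text{if $f(z)=e^{-\theta z}$,} \\
\A f(z) &= \big( \psi(\theta)z-\psi'(\theta) \big) e^{-\theta z} && \text{if $f(z)=ze^{-\theta z}$.}
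\end{align*}
Since $\psi(\Phi)=0$, this gives $\A H=h$. Note that
\begin{equation}\label{eq_hprime}
h'(z)=-2\psi'(0)+2\psi'(\Phi)e^{-\Phi z}>0, \qquad h(\infty)=\infty,
\end{equation}
and that $h(0)=2\psi'(0)(b-b_0)$. So $h \geq 0$ in case (i), while in case (ii) $h$ changes sign exactly once, at some point $c>0$.

We apply \eqref{eq_ito} twice. The first application gives the potential measure of $Y$. The formula is a limiting case of one by Pistorius \cite{Pis}. We derive it directly by taking $f$ exponential, in which case $M$ is the martingale of Kella and Whitt \cite{KW}.

\begin{lemma}\label{lem_pot} Let $k:[0,\infty) \to \R$ be a bounded Borel function with compact support and let $y \geq 0$. Then $\int_0^\infty |k(Y^y_s)| \d s$ is integrable and
\[ \E \left[ \int_0^\infty k(Y^y_s) \d s \right]=\frac{e^{-\Phi y}}{\Phi}\int_{[0,\infty)} k(z) \, W(\mathrm{d}z)-\int_0^\infty k(y+x)W(x) \d x. \]
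\end{lemma}

\begin{proof} Let $R(\mathrm{d}z)=\int_0^\infty \P(Y_s \in \mathrm{d}z) \d s$. Take $f(z)=e^{-\theta z}$ with $\theta>\Phi$ in \eqref{eq_ito}, take expectations at time $T_n$ and let $n \to \infty$. The left hand side tends to $0$ by bounded convergence. On the right we use monotone convergence and $\E[L_\infty]=\E[(\overline{X}_\infty-y)^+]=e^{-\Phi y}/\Phi$. After division by $\psi(\theta)$ the result is
\[ \int_{[0,\infty)} e^{-\theta z} R(\mathrm{d}z)+\frac{e^{-\theta y}}{\psi(\theta)}=\frac{e^{-\Phi y}}{\Phi} \cdot \frac{\theta}{\psi(\theta)}. \]
By \eqref{def_W} and the uniqueness of Laplace transforms,
\[ R(\mathrm{d}z)+W(z-y) \d z=\frac{e^{-\Phi y}}{\Phi} \, W(\mathrm{d}z). \]
In particular $R$ is finite on compact sets, and both claims follow.
\end{proof}

The second application shows that Dynkin's formula for $H$ holds with no condition on the stopping time.

\begin{lemma}\label{lem_dynkin} For every $y \geq 0$ and every stopping time $\tau$,
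\begin{equation}\label{eq_dynkin}
\E[H(Y^y_\tau)]=H(y)+\E \left[ \int_0^\tau h(Y^y_s) \d s \right],
\end{equation}
where both sides may be $+\infty$.
\end{lemma}

\begin{proof} The negative part $h^-$ is bounded and has compact support, so $\int_0^\infty h^-(Y_s) \d s$ is integrable by Lemma \ref{lem_pot}. As $\A H=h$ and $H'(0)=0$, taking expectations in \eqref{eq_ito} gives \eqref{eq_dynkin} with $\tau_n=\tau \wedge T_n$ in place of $\tau$. When $n \to \infty$ the right hand side has the required limit, by monotone convergence applied to $h^+$ and to $h^-$.

On the left, $H(Y_{\tau_n}) \to H(Y_\tau)$ a.s. If $\E[H(Y_\tau)]=\infty$, the expectations converge by Fatou's lemma. Otherwise $\tau<\infty$ a.s. and $\E[Y_\tau^2]<\infty$. By \eqref{eq_back} there is a constant $C$ such that
\[ 0 \leq H(Y_{\tau_n}) \leq C \left( 1+Y_\tau^2+\xi_{\tau_n}^2 \right) \quad \text{for all $n$.} \]
All the $\xi_{\tau_n}$ have the same exponential law, so these bounds are uniformly integrable. Hence the expectations converge in this case too.
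\end{proof}

Next we locate the level $a^*$.

\begin{lemma}\label{lem_g} We have $g(a)=\int_{[0,a]} h(z) \, W(\mathrm{d}z)$. If $b>b_0$, there is an $a^*>c$ such that $g<0$ on $(0,a^*)$, $g(a^*)=0$ and $g>0$ on $(a^*,\infty)$.
\end{lemma}

\begin{proof} By parts the integral equals $h(a)W(a)-\int_0^a h'(z)W(z) \d z$, which is $g(a)$ by \eqref{eq_hprime}. Let $b>b_0$. The function $g$ is continuous with $g(0)=h(0)W(0) \leq 0$. Since $W$ is strictly increasing, $g$ decreases strictly on $[0,c]$ and increases strictly on $[c,\infty)$. Finally $W$ is unbounded, because \eqref{def_W} tends to $\infty$ as $\theta \downarrow \Phi>0$. Together with $h(\infty)=\infty$ this gives $g(\infty)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}] In case (i) put $a^*=c=0$, so that $\tau^y_{a^*}=0$. In both cases $c \leq a^*$, $h<0$ on $[0,c)$ and $h \geq 0$ on $[c,\infty)$. Define
\[ k=h\mathbf{1}_{[0,a^*)}, \qquad u(y)=\E \left[ \int_0^\infty k(Y^y_s) \d s \right], \qquad u(\infty)=0. \]
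The integral of $k$ against $W(\mathrm{d}z)$ is zero, trivially in case (i) and by Lemma \ref{lem_g} in case (ii). So Lemma \ref{lem_pot} gives
\begin{equation}\label{eq_u}
u(y)=-\int_0^{(a^*-y)^+} h(y+x)W(x) \d x.
\end{equation}
Thus $u$ is continuous, vanishes on $[a^*,\infty)$ and is non-positive on $[c,\infty)$. By the strong Markov property, for every stopping time $\tau$,
\begin{equation}\label{eq_markov}
u(y)=\E \left[ \int_0^\tau k(Y^y_s) \d s \right]+\E[u(Y^y_\tau)].
\end{equation}
For $\tau=\tau^y_c$ both terms on the right are non-positive, because $Y^y<c$ before this time and $Y^y \geq c$ at this time. Hence $u \leq 0$ everywhere.

Subtracting \eqref{eq_markov} from \eqref{eq_dynkin} we find that for every stopping time $\tau$
\begin{equation}\label{eq_regret}
\E[H(Y^y_\tau)]=H(y)+u(y)+\E \left[ \int_0^\tau h(Y^y_s)\mathbf{1}_{\{Y^y_s \geq a^*\}} \d s \right]+\E[-u(Y^y_\tau)].
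\end{equation}
The last two terms are non-negative, and both are zero for $\tau=\tau^y_{a^*}$. Therefore $\tau^y_{a^*}$ is optimal and $V=H+u$, a continuous function. In case (i) we have $u=0$. In case (ii), inserting \eqref{def_h} into \eqref{eq_u} gives \eqref{eq_V} term by term.

Finally, $H$ is strictly increasing on $[b,\infty)$ by \eqref{eq_Hprime}. If we had $a^*>b$, the optimality of $\tau^b_{a^*}$ would give $V(b) \geq H(a^*)>H(b)$, contradicting $V \leq H$. So $a^* \leq b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_inf}] Suppose that $\E[H(Y_\tau)]<\infty$, so that $\tau<\infty$ a.s. and $\E[Y_\tau^2]<\infty$. Let $T>0$ be the first time $t$ with $\Delta X_t \leq -1$ and put $\rho=\tau \wedge T$. Then $\E[Y_\rho^2]<\infty$ by \eqref{eq_xi} and \eqref{eq_back}. Since $Y_T \geq |\Delta X_T|$, the compensation formula yields
\[ \E[Y_\rho^2] \geq \E \Bigg[ \sum_{s \leq \rho} (\Delta X_s)^2 \mathbf{1}_{\{\Delta X_s \leq -1\}} \Bigg]=\E[\rho] \int_{(-\infty,-1]} x^2 \, \Pi(\mathrm{d}x). \]
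The last integral is infinite. Hence $\rho=0$ a.s., and so $\tau=0$ a.s.
\end{proof}

\section{Some examples}\label{sec_exam}

By Lemma \ref{lem_g}, finding $a^*$ takes a single integration of $h$ against $W(\mathrm{d}x)$.

First let $X_t=\sigma B_t-\gamma t$, with $B$ a Brownian motion and $\sigma,\gamma>0$. Then $\Phi=2\gamma/\sigma^2$, $b_0=0$,
\[ W(x)=\frac{e^{\Phi x}-1}{\gamma} \quad \text{and} \quad h(x)=\sigma^2 \left( 1+\Phi(x-b)-e^{-\Phi x} \right). \]
It follows that $g(a)=2(a-b)(e^{\Phi a}-1)$. So $a^*=b$, as it must be when the paths are continuous.

Next take the bounded variation example of \cite{CPvS}, in which $b=5$ and $X$ has drift $1/2$ and downward jumps of $\text{Exp}(1)$ size arriving at rate $1$. Here $\Phi=1$, $W(x)=4e^x-2$ and $h(x)=x-3-e^{-x}/2$. Including the atom $W(0)=2$ we get
\[ g(a)=4(a-4)e^a-2a+9. \]
The root $a^* \approx 3.995$ agrees with the value reported there.

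Finally let $X_t=t-N_t$, where $N$ is a Poisson process with intensity $2$. This process has bounded variation and $\Pi$ has an atom, so it is not covered by \cite{CPvS}. We have $\psi(\theta)=\theta-2(1-e^{-\theta})$, $\Phi \approx 1.594$ and $b_0=1/\Phi$. Further
\[ W(x)=\sum_{j=0}^{\lfloor x \rfloor} \frac{(-2)^j(x-j)^j}{j!}e^{2(x-j)} \quad \text{and} \quad h(x)=2(1+x-b)-\frac{2(\Phi-1)}{\Phi}e^{-\Phi x}. \]
The scale function is not differentiable at $1$, which does not affect the proof above. For $a \leq 1$ we find
\[ g(a)=\frac{2}{\Phi}-1+(2a+1-2b)e^{2a}-\frac{4(\Phi-1)}{\Phi(2-\Phi)} \left( e^{(2-\Phi)a}-1 \right), \]
and for $b=1$ this gives $a^* \approx 0.615$.

\end{document}
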